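\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\De}{\Delta}
\newcommand{\Om}{\Omega}
\newcommand{\ld}{\lambda}
\newcommand{\U}{\mathbb{S}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\n}{\nabla}
\newcommand{\p}{\partial}
\newcommand{\norm}[1]{\Vert#1\Vert}

\begin{document}
\title[A short proof for the Schr\"odinger flow on a bounded domain]{A short proof of existence and uniqueness of local regular solutions to the Schr\"odinger flow from a bounded domain in $\mathbb{R}^3$ into $\mathbb{S}^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen and Wang that the Schr\"odinger flow from a smooth bounded domain in $\Real^3$ into $\U^2$, with Neumann boundary condition and $H^3$ initial data, has a unique local regular solution. We extend the flow to $\Real^3$-valued maps in such a way that it becomes a heat equation in the direction normal to the sphere. Existence then follows from a single Galerkin limit and one energy inequality. Uniqueness follows from a direct $H^1$-estimate for the difference of two solutions. Neither parabolic existence and regularity theory nor parallel transport is needed.
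\end{abstract}
\maketitle

\section{Introduction}\label{intr}
Let $\Om\subset\Real^3$ be a smooth bounded domain with outer unit normal $\nu$. The subject of this paper is the initial-Neumann boundary value problem for the Schr\"odinger flow into the unit sphere,
\begin{equation}\label{S-eq}
\begin{cases}
\p_tu=u\times\De u, &(x,t)\in\Om\times(0,T),\\[1ex]
\frac{\p u}{\p\nu}=0, &(x,t)\in\p\Om\times(0,T),\\[1ex]
u(\cdot,0)=u_0:\Om\to\U^2.
\end{cases}
\end{equation}
Chen and Wang \cite{CW} proved that it has a unique local solution in $H^3$. Our purpose is to prove their theorem by a shorter and more elementary argument.

\subsection{Definitions and Background}
The equation in \eqref{S-eq} is the model of Landau and Lifshitz \cite{LL} for the magnetization of a ferromagnet, with exchange energy only and no damping. By a \emph{regular solution} on $[0,T]$ we mean a map $u\in L^\infty([0,T],H^3(\Om,\U^2))$ which satisfies the equation in the sense of distributions, the boundary condition for a.e.\ $t$, and the initial condition. For such a map $\p_tu=u\times\De u\in L^\infty([0,T],H^1)$. Thus $u$ is Lipschitz from $[0,T]$ into $H^1$, and $u(\cdot,0)$ is well defined. Since $|u|=1$ gives $u\cdot\p_tu=0$ and $u\cdot\De u=-|\n u|^2$, the equation is equivalent, for maps into $\U^2$, to its Gilbert form (cf.\ \cite{G})
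\begin{equation}\label{G-eq}
-u\times\p_tu=\De u+|\n u|^2u.
\end{equation}

In 1986, Sulem, Sulem and Bardos \cite{SSB} constructed local smooth solutions on $\Real^m$ by a difference method. Ding and Wang \cite{DW,DW1} obtained local solutions for K\"ahler targets, on closed manifolds and on $\Real^m$, by parabolic approximation and geometric energy estimates. McGahagan \cite{Mc} and Song and Wang \cite{SW} proved uniqueness theorems by comparing two solutions through parallel transport.

On a bounded domain, Wang \cite{W} found global weak solutions. For the equation with damping, local regular solutions are due to Carbou and Fabrie \cite{CF} and to Carbou and Jizzini \cite{CJ}. The proof of Chen and Wang \cite{CW} starts from these damped solutions. It improves their regularity by linear parabolic theory, establishes compatibility conditions on the boundary, and derives uniform $H^2$- and $H^3$-estimates from a fourth order wave-type equation. It then removes the damping, and obtains uniqueness by the method of \cite{Mc,SW}. Parabolic perturbation is also the basis of the later results on smoother solutions \cite{CW2,CW3} and on the incompressible Schr\"odinger flow \cite{CWW,K}.

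\subsection{Strategy and Main Results}
We prove the following statement, which is Theorem 1.1 of \cite{CW}.

\begin{thm}[Chen--Wang]\label{thm1}
Let $\Om\subset\Real^3$ be a smooth bounded domain, and let $u_0\in H^3(\Om,\U^2)$ satisfy $\frac{\p u_0}{\p\nu}|_{\p\Om}=0$. There is $T_0>0$, depending only on $\norm{u_0}_{H^3}$ and $\Om$, such that \eqref{S-eq} has a unique regular solution $u\in L^\infty([0,T_0],H^3(\Om,\U^2))$.
\end{thm}

\begin{rem}
The proof also shows that the solution depends on $u_0$ in a Lipschitz way in the $H^1$-norm, on bounded subsets of $H^3$; see Theorem \ref{uniq}. It applies without change to domains in $\Real$ and $\Real^2$.
\end{rem}

As in \cite{CW}, we bound $\p_tu$ in $H^1$ and recover the $H^3$-norm of $u$ by ellipticity. The usual derivation of this bound relies on $|u|=1$, which Galerkin approximations do not satisfy. We remove this obstacle by adding to \eqref{G-eq} a term which vanishes for maps into the sphere:
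\begin{equation}\label{E-eq}
(u\cdot\p_tu)\,u-u\times\p_tu=\De u+|\n u|^2u,\qquad u:\Om\times[0,T]\to\Real^3.
\end{equation}
The new term produces dissipation of order one in the normal direction. In the energy estimate this dissipation absorbs exactly the term for which one would otherwise need the constraint (Lemma \ref{energy}). The estimate therefore holds for the Galerkin approximations themselves. They are smooth, so no question of regularity or of boundary compatibility arises. The constraint is recovered after the limit has been taken.

Equation \eqref{E-eq} and the resulting estimate appear to be new. Galerkin schemes for the Gilbert form go back to Alouges and Soyeur \cite{AS}, who used them for weak solutions. The device of recovering $|u|=1$ from a scalar parabolic equation is taken from Carbou and Fabrie \cite{CF}, where the diffusion comes from the damping.

For uniqueness, we subtract two copies of \eqref{G-eq} and test with the time derivative of the difference. This is essentially the computation of Ma, Zhao and Wang \cite{MZW}, who work on $\Real^m$ and assume that one solution is smooth. They integrate a certain triple product by parts. We observe instead that this product is pointwise quadratic in the difference of the solutions, and this makes $H^3$-regularity sufficient.

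\medskip
Section \ref{s:pre} lists the standard facts that we use. Section \ref{s1} contains the approximation and its uniform estimates. Existence is proved in Section \ref{s2} and uniqueness in Section \ref{s3}.

\section{Preliminary}\label{s:pre}
Function spaces are taken over $\Om$, and integrals are over $\Om$ with respect to $dx$. We write $\n f\cdot\n g=\sum_i\p_if\cdot\p_ig$ and $\norm{f}_{H^1}^2=\norm{f}_{L^2}^2+\norm{\n f}_{L^2}^2$. The letter $C$ denotes constants depending only on $\Om$. Put
\[
X=H^2(\Om)\cap C^1(\bar\Om),\qquad \norm{f}_X=\norm{f}_{H^2}+\norm{f}_{L^\infty}+\norm{\n f}_{L^\infty}.
\]
We use the embedding $H^1\subset L^6$, the compact embedding $H^3\subset X$, and the inequalities $\norm{g}_{L^\infty}\le C\norm{g}_{L^2}^{1/4}\norm{g}_{H^2}^{3/4}$ and $\norm{f}_{H^2}\le C\norm{f}_{H^1}^{1/2}\norm{f}_{H^3}^{1/2}$ (see \cite[Chapters 4--6]{AF}). The last two give
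\begin{equation}\label{interp}
\norm{f}_X\le C\norm{f}_{H^1}^{1/4}\norm{f}_{H^3}^{3/4}.
\end{equation}
We also use the elliptic estimate for the Neumann problem (see \cite[Chapter 5, \S7]{T}):
\begin{equation}\label{ell}
\norm{f}_{H^3}\le C\norm{f-\De f}_{H^1}\qquad\text{for } f\in H^3\text{ with }\tfrac{\p f}{\p\nu}|_{\p\Om}=0.
\end{equation}

Let $e_1,e_2,\dots\in C^\infty(\bar\Om)$ be an orthonormal basis of $L^2$ consisting of Neumann eigenfunctions of $I-\De$, with eigenvalues $1=\ld_1\le\ld_2\le\dots\to\infty$. Let $V_n$ be the space of $\Real^3$-valued maps with components in $\mathrm{span}\{e_1,\dots,e_n\}$, and let $P_n$ be the $L^2$-orthogonal projection onto $V_n$.

\begin{lem}\label{proj}
If $f\in H^1$, then $P_nf\to f$ in $H^1$, and
\[
\norm{P_nf}_{H^1}\le\norm{f}_{H^1},\qquad \norm{f-P_nf}_{L^2}\le\ld_n^{-1/2}\norm{f}_{H^1}.
\]
If $f\in H^3$ and $\frac{\p f}{\p\nu}|_{\p\Om}=0$, then $\De P_nf=P_n\De f$, $\norm{P_nf}_{H^3}\le C\norm{f}_{H^3}$, and $P_nf\to f$ in $H^3$.
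\end{lem}
\begin{proof}
We have $(f,e_i)_{H^1}=\ld_i(f,e_i)_{L^2}$ for all $f\in H^1$. Hence the $e_i$ form a complete orthogonal system in $H^1$ and $\norm{f}_{H^1}^2=\sum_i\ld_i|(f,e_i)_{L^2}|^2$, which gives the first part. In the second part, $\De P_nf=P_n\De f$ by Green's formula. The rest follows from \eqref{ell} and the first part applied to $f-\De f$.
\end{proof}

\section{Galerkin approximation to the Schr\"odinger flow}\label{s1}
Write \eqref{E-eq} as $G(u,\p_tu)=\De u$, where
\[
G(u,v)=(u\cdot v)\,u-u\times v-|\n u|^2u.
\]
The product rule gives $\norm{fg}_{H^1}\le C\norm{f}_X\norm{g}_{H^1}$ and $\norm{\n f\cdot\n g}_{H^1}\le C\norm{f}_X\norm{g}_X$. Therefore $G:X\times H^1\to H^1$ is continuous, and
\begin{equation}\label{G-bd}
\norm{G(u,v)}_{H^1}\le C(1+\norm{u}_X)^3(1+\norm{v}_{H^1}).
\end{equation}

Let $u_0$ be as in Theorem \ref{thm1} and set $v_0=u_0\times\De u_0$. Then $\norm{v_0}_{H^1}\le C\norm{u_0}_{H^3}^2$, and $G(u_0,v_0)=\De u_0$ because $|u_0|=1$. We look for $u_n(t)\in V_n$ such that
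\begin{equation}\label{Gal}
\tfrac1n\p_tu_n+P_nG(u_n,\p_tu_n)=\De u_n+f_n,\qquad u_n(0)=P_nu_0,
\end{equation}
where
\[
f_n=P_n\big(\tfrac1nv_0+G(P_nu_0,P_nv_0)-\De u_0\big).
\]
The term $f_n$ does not depend on time and serves only to prescribe the initial velocity. By Lemma \ref{proj} and the continuity of $G$, we have $f_n\to0$ in $H^1$.

For each $u\in V_n$, the linear map $v\mapsto\frac1nv+P_n((u\cdot v)u-u\times v)$ of $V_n$ is invertible, since its quadratic form is $\frac1n\norm{v}_{L^2}^2+\norm{u\cdot v}_{L^2}^2$. Thus \eqref{Gal} is an ordinary differential equation given by a smooth vector field on $V_n$. It has a smooth solution on a maximal interval $[0,T_n)$, and this solution is unbounded if $T_n<\infty$. By the choice of $f_n$,
\begin{equation}\label{init}
\p_tu_n(0)=P_nv_0.
\end{equation}
In the proofs of this section we write $u=u_n$ and $v=\p_tu_n$.

\subsection{The energy inequality}
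\begin{lem}\label{energy}
Let $\mu=|\n u|^2-u\cdot v$ and $E=\int(|\n v|^2-\mu|v|^2)$. On $[0,T_n)$ we have
\[
\frac{dE}{dt}\le\frac18\int\big(4\n u\cdot\n v-3|v|^2\big)^2.
\]
\end{lem}
\begin{proof}
We have $G(u,v)=-u\times v-\mu u$. Since $v\times v=0$, the time derivative of \eqref{Gal} is
\[
\tfrac1n\p_tv-P_n\big(u\times\p_tv+(\p_t\mu)u+\mu v\big)=\De v.
\]
Take the $L^2$ inner product with $2\p_tv\in V_n$. The cross product drops out, and we get
\[
\frac2n\int|\p_tv|^2+\frac{d}{dt}\int|\n v|^2=\int\Big(2(\p_t\mu)\,u\cdot\p_tv+\mu\,\p_t|v|^2\Big).
\]
Hence $\frac{dE}{dt}\le\int(\p_t\mu)\,(2u\cdot\p_tv-|v|^2)$. Differentiating the definition of $\mu$ gives
\[
u\cdot\p_tv=2\n u\cdot\n v-|v|^2-\p_t\mu.
\]
Therefore
\[
\frac{dE}{dt}\le\int(\p_t\mu)\big(4\n u\cdot\n v-3|v|^2-2\p_t\mu\big),
\]
and the lemma follows from the inequality $\alpha(\beta-2\alpha)\le\beta^2/8$.
\end{proof}

\subsection{Uniform $H^3$-estimates}
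\begin{prop}\label{unif}
There are $R,T_0>0$, depending only on $\norm{u_0}_{H^3}$ and $\Om$, such that for all large $n$ we have $T_n>T_0$ and
\[
N(t):=\norm{u_n(t)}_{H^3}+\norm{\p_tu_n(t)}_{H^1}\le R\qquad\text{for }0\le t\le T_0.
\]
Moreover, $G(u_n,\p_tu_n)-\De u_n\to0$ in $L^\infty([0,T_0],L^2)$.
\end{prop}
\begin{proof}
We denote by $K,K_0,K_1$ constants which depend only on $\norm{u_0}_{H^3}$ and $\Om$. In particular, they are independent of $n$ and of the number $R$ below. By Lemma \ref{proj} and \eqref{init}, $N(0)\le K_0$.

Let $R>0$ be arbitrary for the moment, and suppose that $N\le R$ on an interval $[0,T]\subset[0,T_n)$. For $s,t\in[0,T]$ we have $\norm{u(t)-u(s)}_{H^1}\le R|t-s|$, so \eqref{interp} gives
\begin{equation}\label{holder}
\norm{u(t)-u(s)}_X\le C_0R\,|t-s|^{1/4}
\end{equation}
with $C_0=C_0(\Om)$. Set $T_0=(4C_0R)^{-4}$ and suppose also that $T\le T_0$. We claim that $N\le K_1$ on $[0,T]$ as soon as $n\ge n_0(R,u_0,\Om)$.

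\medskip
\noindent\emph{Step 1: Estimate of $\norm{u}_X$.}
For large $n$ we have $\norm{P_nu_0-u_0}_X\le\frac14$. Then \eqref{holder} yields $\norm{u(t)-u_0}_X\le\frac12$, and so
\begin{equation}\label{low}
\norm{u}_X\le K,\qquad |u|\ge\tfrac12.
\end{equation}

\medskip
\noindent\emph{Step 2: Estimate of $\norm{v}_{L^2}$.}
By \eqref{Gal}, the residual $r=G(u,v)-\De u$ equals $(I-P_n)G(u,v)-\frac1nv+f_n$. From Lemma \ref{proj}, \eqref{G-bd} and \eqref{low} we get
\begin{equation}\label{res}
\norm{r}_{L^2}\le K(1+R)\ld_n^{-1/2}+R/n+\norm{f_n}_{H^1}.
\end{equation}
The right-hand side tends to $0$, and we take $n$ so large that it is at most $1$. Since $|u|\ge\frac12$,
\[
|(u\cdot v)u-u\times v|^2=|u|^2(u\cdot v)^2+|u\times v|^2\ge\tfrac14|u|^2|v|^2\ge\tfrac1{16}|v|^2.
\]
Consequently $\norm{v}_{L^2}\le4\norm{r+\De u+|\n u|^2u}_{L^2}\le K$.

\medskip
\noindent\emph{Step 3: Estimate of $\norm{v}_{H^1}$.}
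By \eqref{low} we have $|\mu|\le K(1+|v|)$. Step 2 and H\"older's inequality then give
\[
\int|\mu||v|^2\le K\norm{v}_{L^2}^2+K\norm{v}_{L^2}^{3/2}\norm{v}_{L^6}^{3/2}\le K+K\norm{v}_{H^1}^{3/2}.
\]
In particular $E(0)\le K$, because $N(0)\le K_0$. By Lemma \ref{energy},
\[
\frac{dE}{dt}\le4\norm{\n u}_{L^\infty}^2\norm{\n v}_{L^2}^2+\tfrac94\norm{v}_{L^4}^4\le CR^4.
\]
Since $R^4T_0=(4C_0)^{-4}$, it follows that $E\le K$ on $[0,T]$. Hence $\norm{v}_{H^1}^2\le K+K\norm{v}_{H^1}^{3/2}$, and therefore $\norm{v}_{H^1}\le K$.

\medskip
\noindent\emph{Step 4: Estimate of $\norm{u}_{H^3}$.}
By \eqref{Gal}, Lemma \ref{proj}, \eqref{G-bd} and the preceding steps,
\[
\norm{\De u}_{H^1}\le\norm{v}_{H^1}+\norm{G(u,v)}_{H^1}+\norm{f_n}_{H^1}\le K.
\]
Now \eqref{ell} gives $\norm{u}_{H^3}\le K$, and the claim is proved.

\medskip
Finally, choose $R=K_0+K_1+1$ and let $n\ge n_0$. The function $N$ is continuous and $N(0)<R$. By the claim, there is no first time in $[0,T_0]\cap[0,T_n)$ at which $N=R$. Thus $N<R$ on this set, which forces $T_n>T_0$. The last assertion of the proposition follows from \eqref{res}.
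\end{proof}

\section{Regular solution to the Schr\"odinger flow}\label{s2}
\begin{proof}[\textbf{Proof of the existence in Theorem \ref{thm1}}]
Let $R$ and $T_0$ be given by Proposition \ref{unif}.

\medskip
\noindent\emph{Step 1: The limit solves \eqref{E-eq}.}
The maps $u_n(t)$ lie in a bounded subset of $H^3$, which is relatively compact in $X$, and they are equicontinuous in $t$ by \eqref{holder}. By the Arzel\`a--Ascoli theorem and weak* compactness, a subsequence converges in $C^0([0,T_0],X)$ to a map $u\in L^\infty([0,T_0],H^3)$, and $\p_tu_n\rightharpoonup\p_tu$ weakly* in $L^\infty([0,T_0],H^1)$. Convergence in $X$ gives $u(0)=u_0$ and $\frac{\p u}{\p\nu}|_{\p\Om}=0$.

The expression $G(u_n,v)$ is affine in $v$, and its coefficients converge uniformly. Hence $G(u_n,\p_tu_n)-\De u_n$ converges weakly in $L^2(\Om\times(0,T_0))$ to $G(u,\p_tu)-\De u$. By Proposition \ref{unif} this limit is zero, so \eqref{E-eq} holds almost everywhere.

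\medskip
\noindent\emph{Step 2: The limit takes values in $\U^2$.}
Let $\rho=|u|^2-1$. Then $\p_t\rho=2u\cdot\p_tu$ and $\De\rho=2u\cdot\De u+2|\n u|^2$. The scalar product of \eqref{E-eq} with $2u$ is therefore
\[
(1+\rho)\p_t\rho=\De\rho+2|\n u|^2\rho,
\]
and we also have $\frac{\p\rho}{\p\nu}|_{\p\Om}=0$ and $\rho(0)=0$. The function $y=\int(\frac12\rho^2+\frac13\rho^3)$ is Lipschitz in $t$, and $y\ge\frac16\int\rho^2$ because $\rho\ge-1$. Multiplying the equation by $\rho$ and integrating, we find
\[
\frac{dy}{dt}=-\int|\n\rho|^2+2\int|\n u|^2\rho^2\le CR^2y.
\]
Since $y(0)=0$, Gronwall's inequality gives $\rho\equiv0$. Thus $|u|=1$ and $u\cdot\p_tu=0$, so \eqref{E-eq} reduces to \eqref{G-eq}. Applying $u\times$ to \eqref{G-eq} gives $\p_tu=u\times\De u$.
\end{proof}

\section{The uniqueness of solutions to the Schr\"odinger flow}\label{s3}
The uniqueness in Theorem \ref{thm1} is the case $u(0)=z(0)$ of the following estimate.

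\begin{thm}\label{uniq}
Let $u$ and $z$ be regular solutions on $[0,T]$, possibly with different initial values, whose norms in $L^\infty([0,T],H^3)$ are at most $R$. There is $L=L(R,\Om)$ such that
\[
\norm{u(t)-z(t)}_{H^1}\le e^{Lt}\norm{u(0)-z(0)}_{H^1},\qquad0\le t\le T.
\]
\end{thm}
\begin{proof}
Put $w=u-z$, $a=1+|\n u|^2$ and $b=1+|\n z|^2$. By \eqref{G-eq}, $u-\De u=u\times\p_tu+au$ and $z-\De z=z\times\p_tz+bz$. Hence
\[
w-\De w=u\times\p_tw+w\times\p_tz+(a-b)z+aw.
\]
The map $w$ is Lipschitz in time with values in $H^1$ and satisfies the Neumann condition. So, for a.e.\ $t$,
\begin{align*}
\frac12\frac{d}{dt}\norm{w}_{H^1}^2&=\int(w-\De w)\cdot\p_tw\\
&=\int(w\times\p_tz)\cdot\p_tw+\int(a-b)\,z\cdot\p_tw+\int a\,w\cdot\p_tw=:I+II+III.
\end{align*}
From $|u|=|z|=1$ we have
\begin{equation}\label{ids}
w\cdot u=\tfrac12|w|^2,\qquad u\cdot\p_tz=w\cdot\p_tz,\qquad z\cdot\p_tw=-w\cdot\p_tu.
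\end{equation}

In $I$ we may replace $\p_tw$ by $\p_tu=u\times\De u$. Lagrange's identity and \eqref{ids} give
\begin{align*}
(w\times\p_tz)\cdot(u\times\De u)&=(w\cdot u)(\p_tz\cdot\De u)-(w\cdot\De u)(u\cdot\p_tz)\\
&=\tfrac12|w|^2(\p_tz\cdot\De u)-(w\cdot\De u)(w\cdot\p_tz).
\end{align*}
Therefore
\[
|I|\le\tfrac32\norm{\p_tz}_{L^4}\norm{\De u}_{L^4}\norm{w}_{L^4}^2.
\]

For $II$ we use $a-b=\n(u+z)\cdot\n w$ and the last identity in \eqref{ids}, and obtain
\[
|II|\le\norm{\n(u+z)}_{L^\infty}\norm{\p_tu}_{L^4}\norm{w}_{L^4}\norm{\n w}_{L^2}.
\]

For $III$ we use $\p_tw=u\times\De w+w\times\De z$, which gives $a\,w\cdot\p_tw=(w\times au)\cdot\De w$. We integrate by parts. As $(\p_iw\times au)\cdot\p_iw=0$, the result is
\[
|III|=\Big|\sum_i\int\big(w\times\p_i(au)\big)\cdot\p_iw\Big|\le\norm{\n(au)}_{L^4}\norm{w}_{L^4}\norm{\n w}_{L^2},
\]
where $|\n(au)|\le2|\n u||\n^2u|+a|\n u|$.

Since $H^1\subset L^4$, the $L^4$-norms of $\p_tu$, $\p_tz$ and $\n^2u$ are bounded in terms of $R$ and $\Om$. So are the $L^\infty$-norms of $\n u$ and $\n z$. It follows that $\frac12\frac{d}{dt}\norm{w}_{H^1}^2\le L\norm{w}_{H^1}^2$, and Gronwall's inequality completes the proof.
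\end{proof}

\end{document}
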